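# Stable non-ionizing orbits of the Darwin two-electron atom at a continuum of energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca reported numerical evidence that a two-electron atom with the Darwin interaction has stable non-ionizing orbits only at discrete resonant energies. We prove that, for every nuclear charge $Z>1$, stable non-ionizing orbits exist at every energy between $-mc^2/6$ and $0$, and we count them. On each energy surface, the orbits that stay forever within a distance $R$ of the nucleus, with momenta below $mc$, have a volume asymptotic to $R^{3/2}$ times an explicit, strictly increasing function of the energy. A fraction of them tending to one are quasi-periodic and stable, in the sense that a perturbation of small size $\delta$ cannot ionize the atom before the time $\exp\exp(\delta^{-1/7})$. The relativistic terms are not assumed small. For $Z=1$ the volume is only $O(\log R)$.

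---

A classical two-electron atom can eject an electron at negative total energy, because the other electron can sink toward the nucleus. Conservation laws therefore do not decide which orbits remain bound. For the Coulomb interaction, stable periodic and quasi-periodic orbits were found numerically by Richter and Wintgen [1] and by Yamamoto and Kaneko [2], and collinear periodic orbits have been constructed variationally [3].

The Coulomb problem looks the same at all negative energies, whereas the Darwin corrections introduce a scale. Following a normal form study [4], De Luca [5] measured the shortest ionization time among small perturbations of a non-ionizing orbit. He concluded that such orbits are rare, that the Darwin terms ordinarily destroy them, and that stable ones survive only at discrete energies. We show that stable orbits occupy a set of positive volume at every energy of an explicit interval, which contains his resonant value. We also find the leading term of this volume, and it has no peaks.

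The closest rigorous results concern gravitation. Féjoz [6] and Zhao [7] constructed invariant tori for a binary with a distant companion, and we borrow their method of averaging to high order before applying the Kolmogorov–Arnold–Moser (KAM) theorem. Qin and Li [8] obtain tori of positive measure on every negative energy surface of the $N$-body problem. They pass between energies by the scale invariance that is missing here. Relativistic precession has been known since Sommerfeld to remove the Kepler degeneracy, and it was used in [9] to find periodic orbits of one particle. Doubly exponential stability was discovered by Morbidelli and Giorgilli [10] and proved for generic tori in [11]. For a given Hamiltonian it requires a steepness condition, which we verify for the three-dimensional atom.

Section I states the results and the two general theorems that we use. Section II treats a single electron in the Coulomb field. Section III couples the electrons and completes the proofs, and Section IV discusses their scope.

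## I. Darwin electrodynamics and invariant tori

We set the electronic mass, the elementary charge and the speed of light equal to one. With a fixed nucleus, the Darwin Hamiltonian is

$$
H=\sum_{i=1}^2\Big(T(|p_i|)-\frac Z{r_i}\Big)+\frac W{r_{12}},\tag{1}
$$

$$
T(p)=\frac{p^2}2-\frac{p^4}8,\qquad W=1-\frac{p_1\cdot p_2+(n_{12}\cdot p_1)(n_{12}\cdot p_2)}2 .
$$

Here $r_i=|x_i|$, $r_{12}=|x_1-x_2|$ and $n_{12}=(x_1-x_2)/r_{12}$. After rescaling, (1) is $\beta^2$ times the Hamiltonian of [5]. Scaled energy $-1$ there corresponds to $E=-\beta^2$ here.

Call a state *confined* if $r_i\le R$ and $|p_i|\le1$ for both electrons. The radius $R$ is the ionization criterion. The momentum bound excludes a region where the Darwin approximation has no physical meaning. Let $\mathcal B(E,R)$ be the set of states of energy $E$ whose solution exists and is confined for all real times. We measure it with the Liouville volume $\mathrm{vol}_E=\delta(H-E)\,dx\,dp$.

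We call a state of $\mathcal B(E,R)$ *stable* if it has two properties:

1. Its solution is quasi-periodic, with at most five basic frequencies.
2. For every sufficiently small $\delta$, every initial state within distance $\delta$ of it, of any energy, remains confined for $|t|\le\exp\exp(\delta^{-1/7})$.

For $E<0$ define

$$
f(p)=\frac{T(p)-E}{p},\qquad \kappa_E(p)=\min_{p\le p'\le1}\frac{f(p)}{f(p')},\qquad
F(E)=\int_0^1\frac{p^2\sqrt{1-\kappa_E(p)^2}}{(T(p)-E)^4}\,dp .\tag{2}
$$

**Theorem 1.** *Let $Z>1$. As $R\to\infty$,*

$$
\mathrm{vol}_E\,\mathcal B(E,R)=\Big[\frac{512\pi^5}{3}(3\sqrt2-4)\,Z^3(Z-1)^{3/2}F(E)+o(1)\Big]R^{3/2},\tag{3}
$$

*and all states of $\mathcal B(E,R)$ outside a set of volume $o(R^{3/2})$ are stable. Both estimates are uniform on compact intervals of negative energies. The function $F$ is continuous, vanishes for $E\le-1/6$, and is strictly increasing on $[-1/6,0)$.*

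*For $Z=1$ and $E<0$, one has $\mathrm{vol}_E\,\mathcal B(E,R)=O(\log R)$.*

In particular, given a compact interval inside $0<\beta<1/\sqrt6$, a single radius $R$ yields a positive volume of stable states at every $\beta$ of that interval.

The orbits that dominate (3) have one distant electron. For large $Z$ the same method gives double-ring orbits of comparable radii, the type examined in [5].

**Theorem 2.** *Fix two Kepler ellipses for unit charge, with total energy $-1$, eccentricities in $(0,1)$ and disjoint radial ranges. Fix bounded open intervals containing these ranges. There is $\beta_0>0$ such that, for each $\beta_1\in(0,\beta_0)$ and all sufficiently large $Z$, the following holds at every $E=-\beta^2$ with $\beta_1\le\beta\le\beta_0$. A set of positive $\mathrm{vol}_E$ consists of stable states whose scaled radii $\beta^2r_i/Z$ stay in the given intervals. Here $\beta^2R/Z$ is any upper bound of the intervals.*

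A vector $\omega$ is $(\alpha,\tau)$-Diophantine if $|j\cdot\omega|\ge\alpha|j|^{-\tau}$ for all nonzero integer vectors $j$. The first general result we need is Theorem A of Pöschel [12], with four degrees of freedom and $\tau=4$.

**KAM theorem.** *Let $\Omega_\alpha$ be the set of $(\alpha,4)$-Diophantine points of a domain $\Omega\subset\mathbb R^4$ at distance at least $\alpha$ from its boundary. Let $\omega\cdot z+\mathcal P(z,\theta,\omega)$ be real analytic, with $|\mathcal P|\le\eta$, on the complex set*

$$|z|<\rho,\qquad |\mathrm{Im}\,\theta|<d,\qquad \mathrm{dist}(\omega,\Omega_\alpha)<\alpha,$$

*where $\alpha,\rho,d\le1$. Suppose that $\eta/(\alpha\rho)$ is small enough. Then for each $\omega\in\Omega_\alpha$ the Hamiltonian with a shifted parameter $\tilde\omega(\omega)$ has an invariant Lagrangian torus $\theta\mapsto(v(\theta),\theta+u(\theta))$. This torus is analytic for $|\mathrm{Im}\,\theta|<d/2$ and carries the linear flow of frequency $\omega$. The quantities $u$, $v/\rho$ and $(\tilde\omega-\omega)/\alpha$ are $O(\eta/(\alpha\rho))$, and their Lipschitz constants in $\omega$ are $O(\eta/(\alpha^2\rho))$. All constants depend only on $d$.*

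The second is due to Bounemoura, Fayad and Niederman [11]. Let $\Pi_0$ be a polynomial on $\mathbb R^n$ with terms of degrees $2,\dots,m_0=\lfloor n^2/2+2\rfloor$. It is *stably steep* if there are $a,\xi_0>0$ such that

$$
\max_{0\le\eta\le\xi}\ \min_{z\in\mathcal V,\ |z|=\eta}|\nabla(\Pi|_{\mathcal V})(z)|>a\,\xi^{m_0-1}\qquad(0<\xi\le\xi_0)\tag{4}
$$

for all such polynomials $\Pi$ near $\Pi_0$ and all proper nonzero subspaces $\mathcal V$.

**Stability theorem.** *Let a Hamiltonian $\omega\cdot z+O(|z|^2)$ be real analytic near $\{0\}\times\mathbb T^n$, with $\omega$ Diophantine of exponent $\tau$. Suppose that the terms of degrees $2,\dots,m_0$ of its Birkhoff normal form are stably steep. Then, for some $a>0$ and all small $\delta$, $|z(0)|\le\delta$ implies $|z(t)|=O(\delta)$ for $|t|\le\exp\exp(a\delta^{-1/(\tau+1)})$.*

## II. Analytical calculations for one electron in the Coulomb field

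### A. The inner electron

We keep the mass correction exactly and study $h=T(|p|)-Z/r$, where $r=|x|$. Put $G=|x\times p|$ and $n=(x\times p)/G$, and let $\vartheta$ be the angle between $x$ and $p$. On $h=E$,

$$
r|p|=\frac Z{f(|p|)},\qquad G=\frac{Z\sin\vartheta}{f(|p|)},\qquad \frac{d|p|}{dt}=-\frac{Z\cos\vartheta}{r^2}.\tag{5}
$$

Thus $|p|$ moves in a component of $\{f\le Z/G\}$. For $E\le-1/6$ the function $f$ is decreasing. For $-1/6<E<0$ it has a local minimum at $p_-$ and a local maximum at $p_+$, where

$$p_\pm^2=\tfrac23\big(1\pm\sqrt{1+6E}\big).$$

We call the region $|p|<p_+$, $f(p_-)<Z/G<f(p_+)$ the *well*. In it, $|p|$ oscillates between two simple roots of $f=Z/G$. The well is filled with invariant two-tori labelled by $(E,G,n)$, and $\langle\cdot\rangle$ denotes the average over such a torus. The actions are $G$, whose flow is rotation about $n$, and

$$
J(E,G)=\frac1{2\pi}\oint (x\cdot p)\,d\log r=\frac1\pi\int\sqrt{\frac{Z^2}{f^2}-G^2}\ \frac{dp}p .\tag{6}
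$$

The last integral runs between the two roots. The equality holds because $(r|p|)^2=(x\cdot p)^2+G^2$ makes $(x\cdot p)\,d\log(r|p|)$ exact. Since $J_E>0$, we may write $h=h(J,G)$. The ratio of the frequencies is $\Phi=h_G/h_J=-J_G$.

Consider a state with $|p|<1$. If $\sin\vartheta<\kappa_E(|p|)$, then $f<Z/G$ on $[|p|,1]$. By (5), the momentum then exceeds $1$ in finite forward or backward time.

If $\sin\vartheta>\kappa_E(|p|)$, then $f$ exceeds $Z/G$ somewhere in $(|p|,1]$. Apart from circular orbits, these are exactly the states of the well whose orbits keep $|p|<1$. We call them *admissible*.

Solving $h=E$ for $r$ gives the Liouville density $r^4/Z=Z^3/(T-E)^4$ with respect to $p$ and the direction of $x$. The directions with $\sin\vartheta>\kappa_E$ fill a solid angle $4\pi\sqrt{1-\kappa_E^2}$. The admissible states therefore have volume

$$
V_{\rm in}=16\pi^2Z^3F(E)=(2\pi)^3\int_{\rm admissible}2G\,J_E\,dG .\tag{7}
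$$

For $p\le p'\le1$, the ratio $(T(p)-E)/(T(p')-E)$ does not increase with $E$, so neither does $\kappa_E$. The integrand of (2) therefore increases with $E$, strictly wherever it is positive. It vanishes identically for $E\le-1/6$ and is positive near $p_-<1$ otherwise. Together with dominated convergence, this proves the assertions about $F$.

**Lemma 1.** *Throughout the well, $J_{GG}>0$. At each fixed energy, the analytic function $\sigma=\langle r^2\rangle/G^2$ of $G$ is not constant.*

*Proof.* Put $u=\log p$ and $z=\pm\sqrt{f^2-f(p_-)^2}$, with the sign of $p-p_-$. Let $\psi=z/f_u>0$, so that $f\,du=\psi\,dz$. Differentiating (6) gives

$$
\Phi=\frac1\pi\int_0^{\pi/2}\big[\psi(z_0\sin t)+\psi(-z_0\sin t)\big]\,dt,\qquad z_0^2=\frac{Z^2}{G^2}-f(p_-)^2 .
$$

Write $y=p^2$ and $y_\pm=p_\pm^2$. Using $y_-+y_+=4/3$ and $y_-y_+=-8E/3$, one finds

$$
8pf_u=3(y-y_-)(y_+-y),\qquad 64yz^2=(y-y_-)^2\big[(3y_+-y)^2-4y_-y\big].
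$$

Hence

$$
\psi^2=1+\frac{8y}{9(y_+-y)}+\frac{4(y_+-y_-)\,y}{9(y_+-y)^2}.
$$

For $y<y_+$ this is a power series in $y=e^{2u}$ with positive coefficients, so $(\psi^2)_u$ increases strictly with $u$. Now $d\psi/dz=(\psi^2)_u/(2f)$, and $f$ has the same value at $\pm z$. It follows that $\psi(z)+\psi(-z)$ has positive derivative for $z>0$. Since $z_0$ decreases with $G$, we obtain $J_{GG}=-\Phi_G>0$.

As $G\to Z/f(p_-)$, the orbit becomes circular and $\sigma\to p_-^{-2}$. As $G\to Z/f(p_+)$, the upper root becomes double. By (5), the period then diverges, while the time per period spent outside any neighborhood of $|p|=p_+$ stays bounded. Thus $\sigma\to p_+^{-2}\ne p_-^{-2}$. ∎

Differentiating $h(J(E,G),G)=E$ twice in $G$ gives

$$
h''[v,v]=-h_JJ_{GG}\,v_G^2<0\qquad\text{if }\nabla h\cdot v=0,\ v\neq0 .\tag{8}
$$

### B. The outer electron

Let $k=Z-1>0$ and $K=|P|^2/2-k/|X|$. On its ellipses we write

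$$K=-\frac{k^2}{2\Lambda^2},\qquad \Gamma=|X\times P|,\qquad e^2=1-\frac{\Gamma^2}{\Lambda^2}.$$

An ellipse lies in $|X|\le1$ when $\Lambda^2(1+e)\le k$. These ellipses fill the phase volume

$$
V_{\rm out}=(2\pi)^3\iint2\Gamma\,d\Gamma\,d\Lambda=(2\pi)^3\int_0^1\frac{2e}3\Big(\frac k{1+e}\Big)^{3/2}de=\frac{16\pi^3}3(3\sqrt2-4)k^{3/2}.\tag{9}
$$

The coefficient in (3) is $2V_{\rm in}V_{\rm out}$.

We shall need time averages over an ellipse, denoted by a bar. If $\varphi$ is the true anomaly, then $1/|X|=k(1+e\cos\varphi)/\Gamma^2$. For any function $u$, the average $\overline{u/|X|^2}$ is $k^2/(\Lambda^3\Gamma)$ times the mean of $u$ over $\varphi$. This gives

$$
\overline{|X|^{-3}}=\frac{k^3}{\Lambda^3\Gamma^3},\qquad s(\Lambda,\Gamma):=-\frac{\overline{|P|^4}}8=-\frac{k^4}{2\Lambda^3\Gamma}+\frac{3k^4}{8\Lambda^4}.\tag{10}
$$

The magnetic coupling involves the vector

$$A(X,P)=\frac{P+(P\cdot X)X/|X|^2}{2|X|},\qquad \mathrm{curl}_XA=-\frac{X\times P}{|X|^3}.$$

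As a complex number in the orbital plane, with the pericenter on the real axis,

$$A=\frac{\mathrm ik}{2\Gamma|X|}\Big(\frac{3e}2+\exp(\mathrm i\varphi)-\frac e2\exp(2\mathrm i\varphi)\Big).$$

Let $\iota$ be the angle between $n$ and $X\times P$. Let $g$ be the argument of the outer pericenter, measured from the intersection of the two orbital planes. The same averaging rule gives

$$
\overline{\frac{(n\cdot X)^2}{|X|^5}}=\frac{k^3\sin^2\iota}{2\Lambda^3\Gamma^3},\qquad
\overline{(n\cdot A)^2}=\frac{k^4\sin^2\iota}{32\Lambda^3\Gamma^3}\,(4+10e^2+9e^2\cos2g).\tag{11}
$$

## III. Analytical calculations for the Darwin dynamics

For Theorem 1 we put

$$\varepsilon=R^{-1/2},\qquad (x,p)=(x_1,p_1),\qquad X=\varepsilon^2x_2,\qquad P=p_2/\varepsilon .$$

We let $\varepsilon\to0$ and $E\to E_0<0$ simultaneously. Since $F$ is continuous, this gives the stated uniformity in energy.

### A. Upper bound for the non-ionizing volume

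On confined states $T\ge0$ and $0\le W\le2$. One electron therefore lies within $2Z/|E|\le r_*$ of the nucleus, where $r_*$ is a constant. Fix a large $R_0\ge4r_*$.

The states with $r_1,r_2\le R_0$ have bounded volume. To see this, write $(x_1,x_2)=\lambda w$ with $w\in S^5$. Homogeneity gives $\lambda\,\partial_\lambda H=T(|p_1|)+T(|p_2|)-E\ge|E|$. The Liouville density with respect to $dw\,dp_1\,dp_2$ is thus at most $\lambda^6/|E|$.

By exchange symmetry, it remains to count the states with $r_2>R_0$ and multiply by two. While $r_2\ge R_0/2$ we have $r_1\le r_*$, and

$$
\dot x_2=\big(1-\tfrac12|p_2|^2\big)p_2+O(r_2^{-1}),\qquad
\dot p_2=-\frac{kx_2}{r_2^3}+O\big(|p_2|r_2^{-2}+r_2^{-3}\big).\tag{12}
$$

This also holds for $k=0$. We claim that, for a large constant $c_0$, the states of $\mathcal B(E,R)$ with $r_2>R_0$ satisfy

$$
|p_2|\le c_0\big(\sqrt{k/r_2}+1/r_2\big).\tag{13}
$$

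Suppose that $u=|p_2(0)|$ and $r=r_2(0)$ violate (13). By time reversal we may assume $x_2\cdot p_2\ge0$ initially. As long as $|p_2-p_2(0)|\le u/10$ and $r_2\ge r/2$, the velocity differs from $(1-u^2/2)p_2(0)$ by at most $u/10+O(u/c_0)\le u/5$. Therefore

$$r_2(t)\ge\frac{r+ut/2}{\sqrt2}-\frac{ut}5\ge\frac{2r}3+\frac{ut}7 .$$

Integrating (12) then gives

$$|p_2(t)-p_2(0)|=O\Big(\frac k{ur}+\frac1r+\frac1{ur^2}\Big)=O(u/c_0).$$

For large $c_0$ both assumptions persist forever, and the electron escapes. This proves (13).

For $R_0$ large and $r_1\le r_*$, we have $\partial H/\partial r_1=Z/r_1^2+O(r_2^{-2})\ge Z/(2r_1^2)$. We can therefore eliminate $r_1$. The density of $\mathrm{vol}_E$ in the variables $(x_1/r_1,p_1,x_2,p_2)$ is $r_1^2/\partial_{r_1}H$, which is bounded. For $Z=1$, (13) now bounds the volume by $O(1+\int_{R_0}^Rdr/r)=O(\log R)$.

For $Z>1$ we use $dx_2\,dp_2=R^{3/2}dX\,dP$. By (13), $(X,P)$ lies in the fixed set $|X|\le1$, $|P|^2|X|\le\text{const}$, which has finite volume.

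Fix $(x_1/r_1,p_1,X,P)$ with $X\times P\ne0$, and suppose that it corresponds to a state of $\mathcal B(E,R)$ along a sequence $\varepsilon\to0$. The density tends to $Z^3/(T-E_0)^4$. The inner motion converges to a solution of $h$ on bounded intervals of $t$. By (12), the outer motion converges to a solution of $K$ on bounded intervals of $\varepsilon^3t$.

The limiting solutions must keep $|p|\le1$ and $|X|\le1$. Hence $\sin\vartheta\ge\kappa_{E_0}(|p|)$, and the Kepler orbit is an ellipse counted in (9). Fatou's lemma for upper limits gives

$$
\limsup R^{-3/2}\,\mathrm{vol}_E\,\mathcal B(E,R)\le2V_{\rm in}V_{\rm out}.\tag{14}
$$

This settles the case $E_0\le-1/6$. From now on $E_0>-1/6$ and $Z>1$.

### B. Normal form

Let $C$ and $C_z$ be the modulus and the vertical component of the total angular momentum. We use Deprit's reduction of the nodes [13], followed by action-angle variables in each orbital plane. This gives canonical coordinates with actions

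$$J,\quad G,\quad L=\Lambda/\varepsilon,\quad G_2=\Gamma/\varepsilon,\quad C,\quad C_z .$$

The angle conjugate to $G_2$ is $g$. The Hamiltonian does not contain $C_z$ or the last two angles, so it has four degrees of freedom with $C$ as a parameter.

We replace $G_2$ by $M=C-G_2$, whose conjugate angle is $-g$, and put $\Gamma_0=\varepsilon C$. The triangle of angular momenta gives

$$
\Gamma=\Gamma_0-\varepsilon M,\qquad \mu:=G\cos\iota=M+\varepsilon\,\frac{M^2-G^2}{2\Gamma}.\tag{15}
$$

We work over compact subsets of the following domain: $(J,G)$ lies in the well, $j\Phi\notin\mathbb Z$ for $1\le j\le100$, $0<\Gamma_0<\Lambda$, and $|M|<G$.

**Lemma 2.** *There is an analytic canonical transformation that commutes with rotations, is $O(\varepsilon)$-close to the identity in $(J,G,\Lambda,M)$ and the angles, and gives $H=N+O(\varepsilon^{200})$. Here $N$ is independent of the angles, and*

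$$
N=h(J,G)+\varepsilon^2K(\Lambda)+\varepsilon^4s(\Lambda,\Gamma_0)+\varepsilon^5\nu M+\varepsilon^6Q_2+\varepsilon^7Q_3+O(\varepsilon^8),\qquad \nu=-\frac{Zk^3}{2\Lambda^3\Gamma_0^2}.\tag{16}
$$

*The estimates hold in a fixed complex neighborhood. Each $Q_j$ is a polynomial of degree at most $j$ in $M$, with coefficients analytic in $(J,G,\Lambda,\Gamma_0)$. Its coefficient $q_j$ of $M^j$ is*

$$
\begin{aligned}
q_2&=\frac{k^3}{\Lambda^3\Gamma_0^3}\Big[\frac{3\sigma}8-\frac k2-\frac54-b(4+10e^2)\Big],\\
q_3&=\frac{k^3}{\Lambda^3\Gamma_0^4}\Big[\frac{3\sigma}2-\frac k2-\frac94-b(36+20e^2)+\frac{162\,b^2e^4}Z\Big],
\end{aligned}\tag{17}
$$

*where $e^2=1-\Gamma_0^2/\Lambda^2$ and $b$ is an analytic function of $(J,G)$ alone.*

*Proof.* In the variables $(x,p,X,P)$ the Poisson bracket is $\{\,,\}_1+\varepsilon\{\,,\}_2$, where the subscripts label the electrons. Expanding (1) gives $H=h+\varepsilon^2K+\sum_{j\ge3}\varepsilon^jV_j$, with

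$$
V_3=-p\cdot A,\qquad V_4=-\frac{|P|^4}8+\frac{x\cdot X}{|X|^3},\qquad V_5=(x\cdot\nabla_X)(p\cdot A),
$$

$$
V_6=\frac{3(x\cdot X)^2-r^2|X|^2}{2|X|^5},\qquad V_7=-\tfrac12(x\cdot\nabla_X)^2(p\cdot A).
$$

We average in three stages, each through order $\varepsilon^{199}$. Every step is the time-one map of a rotation-invariant generator that is $O(\varepsilon)$. By (15), these finitely many maps are holomorphic in $\varepsilon$ and in the scaled variables on a fixed neighborhood. This gives the remainder estimates, so only the coefficients need attention.

*First stage: the inner angles.* Say that $u$ has *rank* at most $d$ if $u(Sx,Sp,X,P)$ is a polynomial of degree at most $d$ in the entries of $S\in SO(3)$. Rotations of $(x,p)$ preserve both brackets, so the rank of a bracket is at most the sum of the ranks. Each $V_j$ has rank at most $(j-1)/2$.

At order $j\ge3$ we use a generator $\varepsilon^j\chi_j$ of zero mean, with $\{h,\chi_j\}_1=\langle u_j\rangle-u_j$, where $u_j$ is the current coefficient. Solving this equation commutes with rotations and hence preserves rank. By induction, $u_j$ has rank at most $(j-1)/2$, and the part of it produced by brackets has rank at most $(j-2)/2$.

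A function of rank $d$ has no harmonics beyond $d$ in the angle conjugate to $G$. The divisors are therefore $h_J(j_1+j_2\Phi)$ with $|j_2|\le100$, and they are bounded away from zero.

The generator $\varepsilon^j\chi_j$ changes only the order $j$ and the orders at least $j+3$. Functions odd in $(x,p)$ have zero mean, because rotation by $\pi$ about $n$ reverses both vectors. Averaging over rotations about $n$, and using $\langle x\cdot p\rangle=0$, also gives

$$\langle x_ax_{a'}\rangle=\tfrac12\langle r^2\rangle(\delta_{aa'}-n_an_{a'}),\qquad \langle x_ap_{a'}\rangle=\tfrac12G\,\epsilon_{aa'a''}n_{a''}.$$

The averaged coefficients of orders $3$, $4$ and $5$ are thus

$$0,\qquad -\frac{|P|^4}8,\qquad -\frac{G\,n\cdot(X\times P)}{2|X|^3}.$$

At order $6$ we must average $V_6+\{K,\chi_3\}_2+\frac12\{V_3,\chi_3\}_1$. The middle term has zero mean. The mean of the last term is a quadratic form in $A$ that is invariant under rotations about $n$. The result has the form

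$$
\langle r^2\rangle\Big(\frac1{4|X|^3}-\frac{3(n\cdot X)^2}{4|X|^5}\Big)+b_0|A|^2+\frac{32G^2b}{k}(n\cdot A)^2 .
$$

This defines $b_0(J,G)$ and $b(J,G)$, whose values are not needed.

At order $7$, the term $V_7$ is odd and the bracket terms have rank at most two. The averaged coefficient is therefore a polynomial of degree at most two in $n$.

*Second stage: the outer mean anomaly.* A generator $\varepsilon^j\chi_j'$, independent of the inner angles, now replaces the coefficient of order $j+3$ by its Kepler average. It commutes with $h$, and otherwise changes only orders at least $j+5$.

The function $\chi_1'$ depends on $(X,P)$ alone, and $\chi_2'$ has rank one. The new terms therefore depend only on $(X,P)$ at order $6$, and have rank at most two at order $7$. By (10) and (11), the Hamiltonian becomes

$$
\begin{aligned}
&h+\varepsilon^2K+\varepsilon^4s(\Lambda,\Gamma)-\varepsilon^5\frac{k^3\mu}{2\Lambda^3\Gamma^2}\\
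&\quad+\varepsilon^6\Big\{w_6+\frac{k^3(\mu^2-G^2)}{\Lambda^3\Gamma^3}\Big[\frac{3\sigma}8-b(4+10e^2+9e^2\cos2g)\Big]\Big\}+\varepsilon^7w_7+\cdots
\end{aligned}\tag{18}
$$

In this formula $e^2=1-\Gamma^2/\Lambda^2$, and $w_6$ depends only on $(J,G,\Lambda,\Gamma)$. The mean of $w_7$ over $g$ is a polynomial of degree at most two in $\mu$.

*Third stage: the angle $g$.* Insert (15) in (18). The result is

$$h+\varepsilon^2K+\varepsilon^4s(\Lambda,\Gamma_0)+\varepsilon^5\big(\nu M+\varepsilon Y_1+\varepsilon^2Y_2+\cdots\big),$$

where $\nu=-(k^4+k^3)/(2\Lambda^3\Gamma_0^2)\neq0$. Only $(M,g)$ are now dynamical variables. Ordinary averaging turns the expression in parentheses into

$$
\nu M+\varepsilon[Y_1]+\varepsilon^2\Big([Y_2]-\frac1{2\nu}\,\partial_M\big[(Y_1-[Y_1])^2\big]\Big)+\cdots,
$$

where $[\cdot]$ is the mean over $g$. From (18),

$$Y_1-[Y_1]=\frac{9k^3be^2(G^2-M^2)}{\Lambda^3\Gamma_0^3}\cos2g .$$

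No power beyond $M^2$ occurs at order $\varepsilon^6$, and none beyond $M^3$ at order $\varepsilon^7$. Apart from the prefactors in (17), the contributions to these leading powers are as follows.

| Term of (18) | To $q_2$ | To $q_3$ |
|---|---|---|
| order $\varepsilon^4$ | $-k/2$ | $-k/2$ |
| order $\varepsilon^5$ | $-5/4$ | $-9/4$ |
| mean of order $\varepsilon^6$ | $3\sigma/8-b(4+10e^2)$ | $3\sigma/2-b(36+20e^2)$ |
| square of the $\cos2g$ term | $0$ | $162b^2e^4/Z$ |

Their sums give (17). ∎

At any fixed inner energy, the resonance conditions exclude only a discrete set of $G$, because $\Phi_G<0$. Fix any other $G$. If $b\neq0$, both brackets in (17) are nonconstant polynomials in $e^2$. If $b=0$, they can vanish only for two values of $\sigma$, and by Lemma 1 this happens for a discrete set of $G$. By Fubini's theorem,

$$
q_2q_3\ne0\ \text{ for almost every }(G,\Lambda,\Gamma_0),\ \text{ at every inner energy in }(-1/6,0).\tag{19}
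$$

### C. Tori on a prescribed energy surface

The twist of (16) is weak, and we need tori on every energy surface. The next lemma obtains them by the classical isoenergetic reduction. We write the actions as $y=(J,y')\in\mathbb R\times\mathbb R^3$ and the angles as $\phi\in\mathbb T^4$.

**Lemma 3.** *Let the level $N(y)=E$ be a graph $J=-U_0(y')$ over a closed box $D$ whose sides are bounded below. Suppose that $N$ is holomorphic and bounded, and that $H=N+O(\varepsilon^{200})$ is holomorphic, in a complex neighborhood of fixed width of this graph times $\mathbb T^4$. Suppose also that on the graph*

$$N_J\ge\text{const}>0,\qquad \|(U_0'')^{-1}\|=O(\varepsilon^{-6}).$$

*Then invariant tori cover all but a fraction $O(\varepsilon)$ of the level $H=E$ over $D$. Near each torus there are analytic canonical coordinates in which*

$$H=E+B(z)+O(|z|^4).\tag{20}$$

*Here $B$ is a cubic polynomial, $B(0)=0$, and $B'(0)$ is Diophantine of exponent $4$. The coefficients of $B$ differ by $O(\varepsilon^8)$ from the Taylor coefficients of $N-E$ at a point of the graph.*

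*Proof.* By the implicit function theorem, the level $H=E$ is $J+U(y',\phi)=0$, where $U=U_0+O(\varepsilon^{200})$ in a fixed complex neighborhood.

Divide $D$, up to a fraction $O(\varepsilon^7)$, into cubes of side $\varepsilon^7$. Within a complex distance $O(\varepsilon^7)$ of a cube, $U_0''$ equals its central value times $\mathrm{Id}+O(\varepsilon)$. Thus $\nabla U_0$ has a holomorphic inverse, with derivative $O(\varepsilon^{-6})$, on a neighborhood of width $\text{const}\cdot\varepsilon^{13}$ of the image of the cube.

Take $\alpha=\varepsilon^{14}$. For $j=(j_0,j')$ with $j'\ne0$, the function $j'\cdot\nabla U_0$ has derivative at least $\text{const}\cdot\varepsilon^6|j'|$ in a fixed direction throughout the cube. The inequality $|j_0+j'\cdot\nabla U_0|<\alpha|j|^{-4}$ therefore holds on a fraction $O(\varepsilon|j'|^{-5})$ of the cube. Only $O(|j'|)$ values of $j_0$ matter. Summing over $j'\in\mathbb Z^3\setminus\{0\}$ shows that $(1,\nabla U_0(\xi))$ is $(\alpha,4)$-Diophantine for all $\xi$ outside a fraction $O(\varepsilon)$. We also discard the points within $\varepsilon^8$ of the faces.

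Let $\Omega$ be the $2\alpha$-neighborhood of $\{1\}\times\nabla U_0(\text{cube})$. For $\omega=(\omega_0,\omega')$, define $\xi$ by $\nabla U_0(\xi)=\omega'/\omega_0$. On $|z|<\rho=\varepsilon^{100}$,

$$\omega_0\big(z_0+U(\xi+z',\phi)-U_0(\xi)\big)=\omega\cdot z+O(\rho^2).$$

For each retained $\xi$, the KAM theorem at $\omega=(1,\nabla U_0(\xi))$ gives an invariant Lagrangian torus of $J+U$. Translation in $J$ preserves the equations of $J+U$, so we may move this torus onto $J+U=0$. It then has the form

$$\phi=\theta+u(\theta),\qquad y=y_0+v(\theta),\qquad y_0=(-U_0(\xi),\xi).$$

The functions $u,v$ and their Lipschitz constants in $(\xi,\theta)$ are $O(\rho/\alpha^2)=O(\varepsilon^{72})$ on a fixed strip. The map $(\xi,\theta)\mapsto(y',\phi)$ thus changes volume by a factor $1+O(\varepsilon^{72})$, and its image stays over the cube. This proves the measure estimate.

On the energy level, the vector field of $H$ is $H_J$ times that of $J+U$. On a torus it is $\dot\theta=a(\theta)\omega$, where $a$ is a positive constant up to $O(\varepsilon^{72})$. Let $\bar a$ be the harmonic mean of $a$, and solve $\omega\cdot\partial_\theta\chi=\bar a/a-1$. The angle $\theta+\omega\chi$ moves linearly with frequency $\bar a\omega$. We take it as the new $\theta$. This costs one factor $\alpha^{-1}$, so now $u,v=O(\varepsilon^{58})$.

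Because the torus is Lagrangian, the substitution

$$\phi=\theta+u,\qquad y=y_0+v+(\mathrm{Id}+Du)^{-\mathsf T}z$$

is canonical. It gives both $H=E+\bar a\omega\cdot z+O(|z|^2)$ and $H=N(y_0+z)+O(\varepsilon^{58})$. Two Birkhoff steps remove the angles from the quadratic and cubic terms. The first has a generator of size $O(\varepsilon^{44})$, and the second leaves the mean cubic term unchanged. This gives (20) with error $O(\varepsilon^{44})$. ∎

### D. Doubly exponential stability

A perturbation of the atom also changes $C$, and the Hessian of (16) need not be definite on the energy surface. We handle both points with a variant of Nekhoroshev's three-jet condition [14], combined with the familiar device of replacing $H$ by a function of the constants of motion. Derivatives of $B$ are taken at the origin.

**Lemma 4.** *Let $H(z,\theta,c)$ be real analytic and have the form (20) at $c=0$. Suppose that*

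$$B'''[v,v,v]\ne0\quad\text{whenever}\quad v\neq0,\quad B'\cdot v=0,\quad B''[v,v]\ge0.\tag{21}$$

*Then, for some $a>0$ and all small $\delta$, $|z(0)|+|c|\le\delta$ implies $|z(t)|=O(\delta)$ for $|t|\le\exp\exp(a\delta^{-1/6})$.*

*Proof.* Regard $c$ as a fifth action with a cyclic angle. Birkhoff steps whose generators are divisible by $c$ involve only the four original frequencies. They give

$$Y:=H-E=\hat B(z,c)+O(|(z,c)|^4),\qquad \hat B(z,0)=B(z).$$

Define

$$H_*=Y+\omega_5c-\lambda(Y^2+c^2)(1-2\lambda Y).$$

Its motion in $(z,\theta)$ is that of $H$, with time multiplied by a constant $1+O(\delta)$ on each orbit. For almost every $\omega_5$ its five frequencies are Diophantine of exponent $5$, because $\sum_{j_5\neq0}|j|^{-5}|j_5|^{-1}$ converges over $\mathbb Z^5$.

With $l(w)=\hat B'\cdot w$, the second and third derivatives of its normal form along $w\in\mathbb R^5$ are

$$
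b_2(w)=\hat B''[w,w]-2\lambda\big(l(w)^2+w_5^2\big),\qquad b_3(w)=\hat B'''[w,w,w]-6\lambda\,l(w)\,b_2(w).
$$

For large $\lambda$ these have no common real zero of unit length. Otherwise a limit of such zeros as $\lambda\to\infty$ would satisfy $l=w_5=0$, $\hat B''[w,w]\ge0$ and $\hat B'''[w,w,w]=0$, contrary to (21). Fix such a $\lambda$.

We now prove (4) for the normal form $\Pi_0$ of $H_*$, with the stronger lower bound $a\xi^2$. If it failed, there would be $\Pi_j\to\Pi_0$, $\mathcal V_j\to\mathcal V$, $\xi_j\to0$ and unit vectors $v_j\to v$, $v_j'\to v'$ in $\mathcal V_j$, with restricted gradient $o(\xi_j^2)$ at $\xi_jv_j$ and at $\xi_jv_j'/2$. For unit $w\in\mathcal V_j$ this means

$$
\Pi_j''[v_j,w]+\tfrac12\xi_j\Pi_j'''[v_j,v_j,w]=o(\xi_j),\qquad
\Pi_j''[v_j',w]+\tfrac14\xi_j\Pi_j'''[v_j',v_j',w]=o(\xi_j).
$$

Hence $v$ and $v'$ lie in the kernel of $\Pi_0''|_{\mathcal V}$. On this kernel $b_2=0$, so the odd form $b_3$ has no nontrivial zero there. The kernel is therefore a line, and $v'=\pm v$.

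Take $w=v_j'$ in the first relation and $w=v_j$ in the second. Subtracting and dividing by $\xi_j$ gives $(\pm\frac12-\frac14)\,b_3(v)=0$ in the limit, a contradiction. The stability theorem thus applies to $H_*$ with $\tau=5$. ∎

### E. Completion of the proofs

*Proof of Theorem 1.* Consider the set of $(G,\Lambda,\Gamma_0,M)$ for which the inner orbit $(E_0,G)$ is admissible, $0<\Gamma_0<\Lambda$, $\Lambda^2(1+e)<k$ and $|M|<G$. Remove the resonant values of $G$ and the zeros of $q_2q_3$. By (19), an open subset of full measure remains. Fix a closed box in it and apply Lemma 2. All estimates below are uniform over this box and for $E$ near $E_0$.

Fix $\Gamma_0$ and use the canonical actions $y=(J,G,L,M)$, with $\Lambda=\varepsilon L$. Write $v_I=(v_J,v_G)$. From (16),

$$
N_L=O(\varepsilon^3),\qquad N_M=O(\varepsilon^5),\qquad N_{MM}=2q_2\varepsilon^6+O(\varepsilon^7),
$$

$$
N''[v,v]=h''[v_I,v_I]+\varepsilon^4K''v_L^2+O(\varepsilon^6|v|^2),\qquad K''=-3k^2/\Lambda^4 .\tag{22}
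$$

For $v=(v_J,v')$ tangent to $N=E$, one has $N_JU_0''[v',v']=N''[v,v]$. Substitute $v_L=\varepsilon^{-2}a_L$ and $v_M=\varepsilon^{-3}a_M$. This quadratic form then converges to

$$-h_JJ_{GG}\,v_G^2+K''a_L^2+2q_2a_M^2,$$

which is nondegenerate. Hence $\|(U_0'')^{-1}\|=O(\varepsilon^{-6})$, and Lemma 3 applies.

We next check (21) on each resulting torus. Let $|v|=1$, $B'\cdot v=0$ and $B''[v,v]\ge0$. The condition $B'\cdot v=0$ gives $\nabla h\cdot v_I=O(\varepsilon^3)$. By (8), it follows that $h''[v_I,v_I]\le-a|v_I|^2+O(\varepsilon^6)$ for some $a>0$. Since $K''<0$, (22) forces

$$v_I=O(\varepsilon^3),\qquad \varepsilon v_L=O(\varepsilon^2),\qquad |v_M|\to1 .$$

In the third derivative of (16) along $v$, each differentiation in $(J,G)$ thus contributes $O(\varepsilon^3)$, and each differentiation in $\Lambda$ contributes $O(\varepsilon^2)$. As $Q_2$ is quadratic in $M$,

$$B'''[v,v,v]=6q_3\varepsilon^7v_M^3+O(\varepsilon^8)\ne0 .$$

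Lemma 4 therefore applies, with $c$ the variation of $C$.

On these tori $|p_1|<1$, $|X|<1$, $r_1=O(1)$ and $|p_2|=O(\varepsilon)$, so confinement holds with strict inequalities. A Cartesian perturbation of size $\delta$ changes $z$ and $c$ by $O(\delta)$. Since $1/7<1/6$, Lemma 4 gives the second property of stability.

The angle conjugate to $C$ has a velocity that is analytic on a Diophantine four-torus. It is therefore linear in time up to a function on that torus. The last canonical pair is constant. This gives the first property.

It remains to count the tori. They obey closed Diophantine conditions and uniform bounds on $u,v$ in a fixed strip. By Montel's theorem, the union of all tori obeying these conditions is compact, jointly with $C$, so we may integrate over $C$. In the normalizing coordinates,

$$\mathrm{vol}_E=H_J^{-1}\,dG\,dL\,dM\,dC\,dC_z\,d(\text{angles}),\qquad H_J^{-1}\to J_E .$$

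Integrating over $|C_z|<C$ and the six angles shows that the stable states over our box have volume at least

$$
(1-o(1))\,\varepsilon^{-3}(2\pi)^6\int_{\rm box}2\Gamma_0\,J_E\;dG\,d\Lambda\,d\Gamma_0\,dM .
$$

Finite disjoint unions of boxes exhaust the open set in measure. The integral over $|M|<G$ then supplies the factor $2G$ in (7), and exchange of the electrons supplies a factor two. By (7) and (9), the stable states have volume at least $(2V_{\rm in}V_{\rm out}-o(1))R^{3/2}$. Together with (14), this proves the theorem. ∎

*Proof of Theorem 2.* Measure lengths in units of $Z/\beta^2$ and momenta in units of $\beta$. Then $H/\beta^2$ is the sum of $W/(Zr_{12})$ and two copies of

$$\tilde h=\frac{|p|^2}2-\frac{\beta^2|p|^4}8-\frac1r .$$

Near either ellipse, first-order averaging gives $\tilde h=-1/(2\Lambda^2)+\beta^2s(\Lambda,G)+O(\beta^4)$, with $\Lambda=J+G$ and $k=1$ in (10). The diagonal entries of its Hessian are $-3\Lambda^{-4}+O(\beta^2)$ and $-\beta^2\Lambda^{-3}G^{-3}+O(\beta^4)$. The off-diagonal entry is $O(\beta^2)$. The Hessian is therefore negative definite for $0<\beta\le\beta_0$, if $\beta_0$ is small.

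Place the ellipses in distinct planes, and use Deprit's variables with actions $(J_1,G_1,J_2,G_2)$ and $C$ near the corresponding values. After decreasing $\beta_0$, the level $N=\tilde h_1+\tilde h_2=-1$ is a graph over a fixed small box. On it the radial ranges are disjoint and lie in the given intervals, so $W/r_{12}$ is holomorphic and bounded nearby.

Lemma 3 applies with $\varepsilon=Z^{-1/200}$, uniformly for $\beta_1\le\beta\le\beta_0$. For large $Z$ the form $B''$ is negative definite, so (21) holds vacuously. Lemma 4 and integration over $C$ finish the proof as before. ∎

## IV. Conclusions and Discussion

The Darwin interaction does not restrict stable non-ionizing motion to discrete energies. For helium and every positive two-electron ion, such motion occupies a positive volume at each $0<\beta<1/\sqrt6$. This range includes both the value $\beta=0.037$ singled out in [5] and the value $\beta=0.02$ reported there as unstable. The relativistic precession in fact supplies the twist, through Lemma 1, on which the stability rests.

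Two observations of [5] receive a rigorous counterpart. Sharp Fourier lines are typical, since a fraction tending to one of the non-ionizing volume is quasi-periodic. Non-ionizing orbits of $\mathrm H^-$ are also much scarcer than those of helium, with volume $O(\log R)$ against a multiple of $R^{3/2}$.

The thresholds for $R$ and $\delta$, and for $Z$ in Theorem 2, are not explicit. The theorems therefore do not determine the ionization times computed in [5] near one orbit with $Z=20$. They show that a peak for one family of orbits does not select the energies of the atom.

Our stability holds for doubly exponential times, whereas the literal definition in [5] asks that all small perturbations never ionize. We do not know whether any state has that stronger property. If one does, so does an open set of states, and an open set covers an interval of energies. Isolated stable energies are thus excluded under that definition as well.
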